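\documentclass[letterpaper,12pt]{amsart}
\title{Differentially Perfect Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
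Sullivant proved that an edge ideal is $1$-differentially perfect exactly when its graph is perfect. We determine when it is $r$-differentially perfect for all $r$: the clique relaxations of the $r$-colorable subgraph polytopes must be integral. As a consequence, a graph is a Greene graph if and only if the edge ideal of its cone is differentially perfect. We show that Greene graphs have no replication lemma, answering a question of Sullivant, and we find to within one the multiplicities that have to be tested when the number of vertices is even. For chordal graphs and their complements we obtain characterizations by excluded induced subgraphs. In particular, an edge ideal with a linear resolution is differentially perfect unless its graph contains one of two graphs, on six and seven vertices.
\end{abstract}

\maketitle

\section{Introduction}

Let $I \subset \kk[x_1,\ldots,x_n]$ be a homogeneous radical ideal without linear forms, with $\kk$ algebraically closed, and let $I^{\{r\}}$ be its $r$-th secant ideal. Equations of higher secant varieties vanish to high order along lower ones, so the ideal
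$$J_{r,s} \quad = \quad \sum_{\lambda \vdash s} \ \prod_i I^{\{r+\lambda_i-1\}}$$
lies in the symbolic power $(I^{\{r\}})^{(s)}$. Sullivant \cite{Sul} calls $I$ \emph{$r$-differentially perfect} if the two ideals agree for all $s$, and \emph{differentially perfect} if this happens for all $r$.

His main theorem says that the edge ideal $I(G)$ of a graph is $1$-differentially perfect if and only if $G$ is perfect \cite[Thm.~3.2]{Sul}; see also Villarreal \cite{Vil}. For $r>1$ he shows that perfection is not enough. He gives a sufficient condition, that $G$ be a \emph{Greene graph}, and observes that it is not necessary. He then asks whether Greene graphs have a replication lemma, and what their excluded induced subgraphs are \cite[Question~4.13]{Sul}.

We complete the classification of differentially perfect edge ideals. For a graph $G$ on $[n]=\{1,\ldots,n\}$, put
$$P_r(G) \quad = \quad \Big\{ \, \bfp \in [0,1]^n \ \Big| \ \sum_{i\in C} p_i \le r \mbox{ for every clique } C \mbox{ of } G \, \Big\}.$$

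\begin{thm}\label{thm:intro}
For any graph $G$, the ideal $I(G)$ is differentially perfect if and only if $P_r(G)$ is a lattice polytope for every $r$. For this it is enough that $(I(G)^{\{r\}})^{(s)}$ be integral over $J_{r,s}$ for all $r$ and all $s \le n^2/2$.
\end{thm}

The closest earlier results come from combinatorial optimization. A graph is \emph{totally perfect} if its induced subgraphs satisfy the min-max relations of Greene and Kleitman \cite{GK}, a notion that goes back to Lov\'asz (see \cite{DZZ}). Cameron \cite{Cam} proved that the \emph{box-perfect} graphs are those that stay totally perfect under the repeated addition of adjacent and nonadjacent twins. Ding, Zang and Zhao \cite{DZZ} found many families of such graphs. By Lemma \ref{lem:dict} below, box-perfection is sufficient for differential perfection and total perfection is necessary. Neither is equivalent to it, as the example below and Proposition \ref{prop:sharp} show. Villarreal \cite[Cor.~2.9]{Vil} proved that a uniform ideal clique clutter of a perfect graph has the max-flow min-cut property (see also \cite{MOV}). This is the sufficiency of our criterion when all maximal cliques have $r+1$ elements.

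Section 2 translates the problem into graph theory, and Section 3 proves a stronger form of Theorem \ref{thm:intro}. In Section 4 we characterize Greene graphs algebraically and give a negative answer to the first of Sullivant's questions. Section 5 answers the second question, and its analogue for differential perfection, for chordal graphs and for their complements. We do not obtain a list of excluded subgraphs for arbitrary graphs. The examples in Section 6 show that our hypotheses are needed.

Here is a case that the earlier sufficient conditions miss. Let $G$ be the $5$-sun, so that
$$I(G) \quad = \quad \langle \, x_ix_j, \ x_iy_i, \ x_{i+1}y_i \ | \ i \neq j \in \zz/5 \, \rangle .$$
This graph is not box-perfect \cite{Cam}. It is not a Greene graph either, since $x_1,x_2,x_4,y_5,y_2,y_3$ induce the graph of \cite[Ex.~4.11]{Sul}. However, its complement is chordal and it contains neither of the two graphs excluded in Theorem \ref{thm:linear}. So for all $r$ and $s$, the ideal $(I(G)^{\{r\}})^{(s)}$ is generated by the products of cliques $C_1,\ldots,C_l$ with $|C_j|>r$ and $\sum (|C_j|-r)=s$.

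\section{Preliminaries}

For $V \subseteq [n]$ we write $G_V$ for the induced subgraph, $\one_V$ for the indicator vector, and $m_V=\prod_{i\in V}x_i$. For a vector $\bfa$ we put $\bfa(V)=\sum_{i\in V}a_i$ and $|\bfa|=\bfa([n])$. A clique $C$ is \emph{tight} at $\bfp\in P_r(G)$ if $\bfp(C)=r$. The polytope $P_r(G_V)$ is a face of $P_r(G)$.

For $\bfa\in\nn^n$, the \emph{blowup} $G_\bfa$ has an independent set of $a_i$ vertices in place of the vertex $i$. Let $\alpha_r(\bfa)$ be the largest size of a union of $r$ independent sets of $G_\bfa$, and $\omega_k(\bfa)$ the largest size of a union of $k$ cliques. Thus $\alpha_r(\bfa)$ is the maximum of $\bfa(X)$ over the sets $X$ with $\chi(G_X)\le r$. Also, there are cliques $C_1,\ldots,C_k$ of $G$, possibly empty, with
\begin{equation}\label{eq:decomp}
\bfa=\one_{C_1}+\cdots+\one_{C_k}+\bfd, \qquad \bfd\in\nn^n, \qquad |\bfd|=|\bfa|-\omega_k(\bfa).
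\end{equation}
Pairing with a point of $P_r(G)$ gives, for all $r,k\ge0$,
\begin{equation}\label{eq:weak}
\alpha_r(\bfa) \ \le \ \max_{\bfp\in P_r(G)} \bfa\cdot\bfp \ \le \ rk+|\bfa|-\omega_k(\bfa).
\end{equation}

\begin{defn}
The vector $\bfa$ is \emph{$r$-saturated} if the two ends of (\ref{eq:weak}) are equal for some $k\ge0$.
\end{defn}

In this language, $G$ is totally perfect if all $0/1$ vectors are $r$-saturated for all $r$. We use the following theorems of Lov\'asz, Fulkerson and Chv\'atal; see \cite[Ch.~65]{Sch}.

\begin{thm}\label{thm:classical}
A graph $G$ is perfect if and only if $P_1(G)$ is a lattice polytope. In that case $\omega_k(\bfa)=|\bfa|$ whenever $k\ge\alpha_1(\bfa)$. A minimal imperfect graph with independence number $\alpha$ and clique number $\omega$ has $\alpha\omega+1$ vertices and chromatic number $\omega+1$, and $\alpha,\omega\ge2$.
\end{thm}

When $G$ is perfect, the lattice points of $P_r(G)$ are the indicator vectors of the $r$-colorable sets.

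For every graph, $I(G)^{\{r\}}$ is generated by the $m_V$ with $\chi(G_V)>r$ \cite[Thm.~3.2]{SS}. Its minimal primes correspond to the complements of the maximal $r$-colorable sets, so
\begin{equation}\label{eq:member}
\bfx^\bfa\in (I(G)^{\{r\}})^{(s)} \quad \Longleftrightarrow \quad |\bfa|-\alpha_r(\bfa)\ge s.
\end{equation}

\begin{lemma}\label{lem:dict}
Let $G$ be perfect. Then $I(G)$ is $r$-differentially perfect if and only if every $\bfa\in\nn^n$ is $r$-saturated. Moreover, if $\bfx^\bfa$ lies in the integral closure $\overline{J_{r,s}}$, then $|\bfa|-\bfa\cdot\bfp\ge s$ for all $\bfp\in P_r(G)$.
\end{lemma}

\begin{proof}
Since $G$ is perfect, $J_{r,s}$ is generated by the products $\prod m_{C_j}$ of cliques with $|C_j|>r$ and $\sum(|C_j|-r)=s$. Hence $\bfx^\bfa\in J_{r,s}$ if and only if $\omega_k(\bfa)-rk\ge s$ for some $k$. Comparison with (\ref{eq:member}) proves the first claim. For the second, give $x_i$ the weight $1-p_i\ge0$. Every generator of $J_{r,s}$ has weight at least $s$, and therefore so does every monomial in the integral closure.
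\end{proof}

\section{Symbolic Powers of Secants of Edge Ideals}

The following statement contains both Theorem \ref{thm:intro} and \cite[Thm.~3.2]{Sul}.

\begin{thm}\label{thm:main}
For a graph $G$ on $n$ vertices and an integer $r\ge1$, consider these conditions.
\begin{enumerate}
\item[(a)] $I(G)$ is $r$-differentially perfect.
\item[(b)] $(I(G)^{\{r\}})^{(s)}\subseteq\overline{J_{r,s}}$ for all $s\le n^2/2$.
\item[(c)] Every $\bfa\in\nn^n$ with entries at most $n/2-1$ is $r$-saturated.
\item[(d)] $P_r(G)$ is a lattice polytope.
\end{enumerate}
For $r=1$, each condition holds if and only if $G$ is perfect. If $G$ is perfect, they are equivalent for each $r$. Consequently, for arbitrary $G$, the ideal $I(G)$ is differentially perfect if and only if any one of the conditions holds for all $r$.
\end{thm}

The bound in (c) is attained for every odd $n\ge7$, by Proposition \ref{prop:sharp}. The proof rests on two lemmas. The first turns integrality into a factorization by cliques.

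\begin{lemma}\label{lem:local}
Let $G$ be perfect and $\bfa\in\nn^n$. Suppose that each $\bfb\in\nn^n$ with $\bfb\le\bfa$ attains its maximum over $P_r(G)$ at a lattice point. Then $\bfa$ is $r$-saturated.
\end{lemma}

\begin{proof}
Put $\tau(\bfb)=|\bfb|-\alpha_r(\bfb)$, which is the minimum of $\bfb([n]\setminus X)$ over the $r$-colorable sets $X$. Choose $\bfb\le\bfa$ minimal with $\tau(\bfb)=\tau(\bfa)$. For $i$ in the support of $\bfb$ we have $\tau(\bfb-\bfe_i)<\tau(\bfb)$. So a set $X_i$ that is optimal for $\bfb-\bfe_i$ omits $i$ and is optimal for $\bfb$. We may take $X_i$ inside the support of $\bfb$.

Let $\bfp$ be the average of the $\one_{X_i}$, or $\bfp=0$ if $\bfb=0$. By hypothesis $\bfp$ maximizes $\bfb$ over $P_r(G)$, and all its coordinates are less than $1$. For any independent set $S$, a short step from $\bfp$ toward $r\one_S$ therefore stays in $P_r(G)$. It follows that $r\bfb(S)\le\bfb\cdot\bfp=\alpha_r(\bfb)$. With $k=\alpha_1(\bfb)$, Theorem \ref{thm:classical} now gives
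$$\omega_k(\bfa)-rk \ \ge \ |\bfb|-rk \ \ge \ \tau(\bfb) \ = \ |\bfa|-\alpha_r(\bfa),$$
so equality holds in (\ref{eq:weak}).
\end{proof}

The second lemma shows that a small monomial detects any fractional vertex.

\begin{lemma}\label{lem:witness}
Let $G$ be perfect and let $\bfp\notin\zz^n$ be a vertex of $P_r(G)$. There is an $\bfa\in\nn^n$, with entries at most $n/2-1$, that is maximized over $P_r(G)$ at $\bfp$ and has $\bfa\cdot\bfp\notin\zz$.
\end{lemma}

\begin{proof}
Let $U=\{i \mid p_i=1\}$, $F=\{i \mid 0<p_i<1\}$ and $f=|F|$. We first show that $|U|\ge3$. Let $\Phi$ be the smallest face of the dilation $rP_1(G)$ containing $\bfp$. Since $\bfp$ is a vertex of $P_r(G)=rP_1(G)\cap[0,1]^n$, the projection to $\rr^U$ is injective on the affine hull of $\Phi$. Using affinely independent vertices $r\one_{S_j}$ of $\Phi$, write $\bfp=\sum\theta_j\one_{S_j}$ with $\sum\theta_j=r$. The vectors $(\one_{S_j\cap U},1)$ are linearly independent. If $|U|\le2$, they extend to a basis of $\zz^U\times\zz$, because every triangle on the vertices of the unit square is unimodular. As $(\one_U,r)$ is integral, the $\theta_j$ and $\bfp$ would be integral. Hence $|U|\ge3$ and $f\le n-3$.

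Choose tight cliques $C_1,\ldots,C_f$ such that the vectors $\one_{C_j\cap F}$ form a basis of $\rr^F$. Each $\beta_j=\bfp(C_j\cap F)=r-|C_j\cap U|$ is an integer. Fix $v\in F$ and write $\bfe_v=\sum\mu_j\one_{C_j\cap F}$, so that $p_v=\sum\mu_j\beta_j$. Let $y_j$ be the fractional part of $\epsilon\mu_j$, where the sign $\epsilon=\pm1$ is chosen so that $\sum y_j\le f/2$. The vector $\bfd=\sum y_j\one_{C_j}$ is integral on $F$ and is maximized at $\bfp$.

Put $a_i=\lceil d_i\rceil$ for $i\in F\cup U$, and $a_i=0$ otherwise. We have raised only coordinates where $p_i=1$ and lowered only coordinates where $p_i=0$, so $\bfa$ is also maximized at $\bfp$. Its entries are at most $\lceil f/2\rceil\le n/2-1$. Finally, $\bfa\cdot\bfp\equiv\sum y_j\beta_j\equiv\epsilon p_v\not\equiv0$ modulo $\zz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be perfect. By Lemmas \ref{lem:local} and \ref{lem:dict}, (d) implies (a), and (a) implies (b) and (c). If (d) fails, take $\bfp$ and $\bfa$ as in Lemma \ref{lem:witness}. Then $\alpha_r(\bfa)<\bfa\cdot\bfp$, so (c) fails. The integer $s=|\bfa|-\alpha_r(\bfa)$ satisfies $0\le|\bfa|-\bfa\cdot\bfp<s\le n^2/2$. So (b) fails as well, by (\ref{eq:member}) and Lemma \ref{lem:dict}. For $r=1$, condition (d) holds by Theorem \ref{thm:classical}.

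It remains to see that all four conditions fail for $r=1$ when $G$ is imperfect. For (d) this is Theorem \ref{thm:classical}. Let $G_V$ be minimal imperfect, with $|V|=\alpha\omega+1\ge5$. If $\one_V$ were $1$-saturated, $V$ would be a union of $\alpha$ cliques, which is impossible. So (c) fails.

Now set the variables outside $V$ to zero and give the others weight $1-1/\omega$. For $W\subseteq V$ the weight of $m_W$ is at least $\chi(G_W)-1$. Indeed, a proper subset $W$ contains a clique of size $\chi(G_W)\le\omega$, while $m_V$ has weight at least $|V|/2>\omega$. Thus monomials of $\overline{J_{1,s}}$ supported in $V$ have weight at least $s$. For $s=|V|-\alpha$, the monomial $m_V$ lies in $I(G)^{(s)}$ and has weight $|V|-|V|/\omega<s$. So (b) and (a) fail.
\end{proof}

Many fractional points are explained by parity. The next definition is modeled on Camion's criterion for total unimodularity \cite{Camion}, which was applied to box-perfect graphs in \cite[\S2]{DZZ}.

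\begin{defn}
A graph is a \emph{parity obstruction of order $r$} if its vertex set has a partition $F\cup U$ with the following properties.
\begin{enumerate}
\item Every clique $C$ satisfies $|C\cap F|+2|C\cap U|\le 2r$.
\item There are cliques $C_1,\ldots,C_m$ attaining this bound such that each vertex of $F$ lies in an even number of them and $\sum_j|C_j\cap F|\equiv2\pmod 4$.
\end{enumerate}
\end{defn}

For instance, odd holes are parity obstructions of order $1$, with $U=\emptyset$.

\begin{lemma}\label{lem:parity}
If $F\cup U$ induces a parity obstruction of order $r$ in $G$, then $\frac12\one_F+\one_U$ lies in $P_r(G)$ but not in the convex hull of its lattice points.
\end{lemma}

\begin{proof}
Membership in $P_r(G)$ is property (1). A lattice point $\one_X$ occurring in a convex decomposition would have $U\subseteq X$ and $|X\cap C_j|=r$ for all $j$. So $X$ would contain exactly half of each $C_j\cap F$. By (2), the sum $\sum_j|X\cap C_j\cap F|$ would be both even and odd.
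\end{proof}

\section{Greene Graphs}

Put $\lambda_k=\omega_k(\bfa)-\omega_{k-1}(\bfa)$ and $\overline\lambda_r=\alpha_r(\bfa)-\alpha_{r-1}(\bfa)$. We say that $G_\bfa$ \emph{satisfies duality} if $\lambda$ and $\overline\lambda$ are conjugate partitions, as in Greene's theorem for posets \cite{Gre}. A \emph{Greene graph} is one whose blowups all satisfy duality.

Let $G^+$ be the \emph{cone} over $G$, obtained by adding a vertex $o$ adjacent to all others. Its weight vectors are written $(\bfa,k)$, where $k$ is the entry at $o$. Passing to the cone turns Sullivant's sufficient condition \cite[Thm.~4.10]{Sul} into an equivalence.

\begin{thm}\label{thm:greene}
For a graph $G$ on $n$ vertices, the following are equivalent.
\begin{enumerate}
\item $G$ is a Greene graph.
\item $G_\bfa$ satisfies duality whenever all entries of $\bfa$ are less than $n/2$.
\item $I(G^+)$ is differentially perfect.
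\end{enumerate}
\end{thm}

The cone plays a similar part in the theorem of Chervet and Grappe \cite{CG} that $G^+$ is box-perfect if and only if both $G$ and its complement are.

\begin{lemma}\label{lem:up}
If $G_\bfa$ satisfies duality, then $(\bfa,k)$ is $r$-saturated for $G^+$, for all $k$ and $r$.
\end{lemma}

\begin{proof}
In the cone we have
\begin{equation}\label{eq:cone}
\begin{split}
\omega_j(\bfa,k)&=\omega_j(\bfa)+\min(j,k),\\
\alpha_r(\bfa,k)&=\max(\alpha_r(\bfa),\,\alpha_{r-1}(\bfa)+k).
\end{split}
\end{equation}
The first formula adds a column of length $k$ to the diagram of $\lambda$, and the second inserts a part $k$ into $\overline\lambda$. So the blowup of $G^+$ satisfies duality. Let $j$ be the length of the $r$-th column of the new diagram. Its first $j$ rows and first $r$ columns cover it and overlap in $rj$ boxes. This is the required equality.
\end{proof}

\begin{lemma}\label{lem:down}
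Let $G$ be perfect and $\bfa\in\nn^n$. Suppose that for all $r\ge1$, each $(\bfb,k)\in\nn^{n+1}$ with $\bfb\le\bfa$ attains its maximum over $P_r(G^+)$ at a lattice point. Then $G_\bfa$ satisfies duality.
\end{lemma}

\begin{proof}
Fix $k\ge0$ and put
$$g(\bfb) \ = \ \min_{r\ge0}\big(|\bfb|-\alpha_r(\bfb)+rk\big) \ = \ \min_{X\subseteq[n]}\big(\bfb([n]\setminus X)+k\chi(G_X)\big).$$
Let $Q$ be the set of $(\bfp,t)\in[0,1]^n\times\rr_{\ge0}$ with $\bfp(C)\le t$ for all cliques $C$. If $(\bfp,t)\in Q$ and $r=\lfloor t\rfloor+1$, then $(\bfp,r-t)\in P_r(G^+)$. For $\bfb\le\bfa$, the hypothesis and (\ref{eq:cone}) give
$$\bfb\cdot\bfp-kt \ \le \ \max\big(\alpha_r(\bfb)-kr,\ \alpha_{r-1}(\bfb)-k(r-1)\big) \ \le \ |\bfb|-g(\bfb).$$
So for each set $X$ attaining $g(\bfb)$, the point $(\one_X,\chi(G_X))$ maximizes $\bfb\cdot\bfp-kt$ over $Q$.

Take $\bfb\le\bfa$ minimal with $g(\bfb)=g(\bfa)$. As in Lemma \ref{lem:local}, every vertex is omitted by some optimal $X$, and averaging gives a maximizer $(\bfp,t)$ with all $p_i<1$. For an independent set $S$, we can add a small positive multiple of $(\one_S,1)$ to it without leaving $Q$. Hence $\bfb(S)\le k$. By Theorem \ref{thm:classical}, $\omega_k(\bfa)\ge|\bfb|\ge g(\bfb)=g(\bfa)$, and (\ref{eq:weak}) forces $\omega_k(\bfa)=g(\bfa)$.

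Thus $\omega_k(\bfa)$ is a minimum of affine functions of $k$. It is therefore concave, and $\lambda$ is a partition of $|\bfa|$. The hypothesis with $k=0$ and Lemma \ref{lem:local} show that $\bfa$ is $r$-saturated for all $r$. So
$$\alpha_r(\bfa) \ = \ \min_k\Big(rk+\sum_{i>k}\lambda_i\Big) \ = \ \sum_i\min(\lambda_i,r),$$
which says that $\overline\lambda$ is conjugate to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:greene}]
Clearly (1) implies (2). As $(n+1)/2-1<n/2$, Lemma \ref{lem:up} shows that (2) implies condition (c) of Theorem \ref{thm:main} for $G^+$ and all $r$. This gives (3). If (3) holds, then $G^+$ is perfect and every $P_r(G^+)$ is a lattice polytope, so Lemma \ref{lem:down} gives (1).
\end{proof}

A replication lemma would say that $0/1$ vectors suffice in (2). In fact no constant bound suffices. For $k\ge1$, let $L_k$ consist of a path $v_0,v_1,\ldots,v_{2k+1}$, a vertex $h$ adjacent to $v_1,\ldots,v_{2k}$, and a vertex $w$ adjacent only to $h$. These chordal graphs are among the minimal non-interval graphs of Lekkerkerker and Boland \cite{LB}.

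\begin{prop}\label{prop:sharp}
The graph $L_k$ is not a Greene graph, but $(L_k)_\bfa$ satisfies duality whenever $a_h<k$. The ideal $I(L_k^+)$ is not $2$-differentially perfect, but every weight vector whose entry at $o$ is at most $k$ is $r$-saturated for all $r$.
\end{prop}

\begin{proof}
The cone has $2k+2$ maximal cliques. One is $R_*=\{h,w,o\}$. For $0\le i\le 2k$, the clique $R_i$ consists of $v_i,v_{i+1},o$, together with $h$ if $0<i<2k$. With these cliques and $F=\{v_1,\ldots,v_{2k},h,o\}$, the cone is a parity obstruction of order $2$. This proves the two negative assertions.

Let $M$ be the square incidence matrix with these cliques as rows and $F$ as columns. Deleting any column leaves a totally unimodular matrix. If we delete $v_j$, put $R_*$ between $R_{j-1}$ and $R_j$, and if we delete $h$, put $R_*$ last. In both cases every column has consecutive ones. If we delete $o$, then $R_*$ is a unit row and the other rows have that property. The three vertices outside $F$ contribute unit columns. It follows that at any nonlattice vertex of $P_r(L_k^+)$ all coordinates in $F$ are fractional. Since there are only $|F|$ maximal cliques, they are all tight there, no other coordinate is fractional, and $M$ is invertible.

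Suppose that a weight vector $\bfc$ is maximized over $P_r(L_k^+)$ at no lattice point. Then all maximal cliques are tight on the whole optimal face. Linear programming duality gives $\bfc|_F=\sum y_i\one_{R_i\cap F}$ with $y_i\ge0$. No $y_i$ vanishes, since otherwise we could move an optimal vertex along $\rr^F$ so as to loosen $R_i$ alone, and remain optimal. The sums $y_{i-1}+y_i=c_{v_i}$ and $y_{2k}+y_0=c_o-c_h$ are integers, and they run around a cycle of odd length. So $y_0,\ldots,y_{2k}$ lie in $\frac12\zz$, and then so does $y_*$. Thus all $y_i\ge\frac12$, which gives $c_h\ge k$ and $c_o\ge k+1$. Lemmas \ref{lem:down} and \ref{lem:local} now give the two positive assertions.
\end{proof}

So the eight-vertex graph $L_2$ answers \cite[Question~4.13(1)]{Sul} in the negative. For even $n\ge6$, multiplicities up to $n/2-1$ suffice to recognize Greene graphs, and multiplicity $n/2-2$ can be necessary.

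\section{Excluded Induced Subgraphs}

We now make Theorem \ref{thm:main} explicit for two classes of perfect graphs. Both are closed under taking cones, so Theorem \ref{thm:greene} also yields their Greene graphs.

\subsection{Edge Ideals with a Linear Resolution}

By Fr\"oberg's theorem \cite{Fro}, $I(G)$ has a linear resolution if and only if the complement of $G$ is chordal. Let $N=L_1$ be the \emph{net}, a triangle with a pendant edge at each vertex. Its complement is the \emph{$3$-sun} $T$, a triangle with a further triangle erected on each edge. These are the graphs of \cite[Ex.~4.11 and 4.3]{Sul}.

\begin{thm}\label{thm:linear}
If the complement of $G$ is chordal, the following are equivalent.
\begin{enumerate}
\item $I(G)$ is differentially perfect.
\item $(I(G)^{\{2\}})^{(s)}=J_{2,s}$ for $s=2$ and $s=3$.
\item Neither $T$ nor $N^+$ is an induced subgraph of $G$.
\end{enumerate}
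Moreover, $G$ is a Greene graph if and only if it has no induced $T$ or $N$.
\end{thm}

In the next two lemmas, $H$ is the complement of a graph satisfying (3). So $H$ is chordal, has no induced net, and has no induced subgraph consisting of $T$ and an isolated vertex.

\begin{lemma}\label{lem:triangles}
Let $Z=\{z_1,z_2,z_3\}$ be a triangle of $H$.
\begin{enumerate}
\item[(i)] There are no maximal cliques $A_1,A_2,A_3$ with $A_i\cap Z=\{z_i\}$.
\item[(ii)] If there are maximal cliques $A_1,A_2,A_3$ with $A_i\cap Z=Z\setminus\{z_i\}$, then every maximal clique meets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a maximal clique $A$ is disjoint from a clique $Y$, then some vertex of $A$ has no neighbor in $Y$. Indeed, the neighborhoods in $Y$ of the vertices of $A$ are nested, because $H$ has no induced $4$-cycle. The smallest one is empty, because $A$ is maximal.

In (i), this gives $u_i\in A_i$ whose only neighbor in $Z$ is $z_i$. An edge $u_iu_j$ would create an induced $4$-cycle. So the six vertices induce a net, a contradiction.

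In (ii), take $u_i\in A_i$ not adjacent to $z_i$. Again the $u_i$ are pairwise nonadjacent, and the six vertices induce $T$. A maximal clique missing $Z$ contains a vertex $y$ with no neighbor in $Z$. By assumption $y$ has a neighbor in this copy of $T$, say $u_3$. If $y$ were also adjacent to $u_1$, then $y,u_1,z_2,u_3$ would induce a $4$-cycle, and $u_2$ is excluded in the same way. But now the triangle $u_3,z_1,z_2$ and the vertices $y,u_2,u_1$ induce a net.
\end{proof}

The next lemma is an equitable relative of Berge's bicoloring theorem for balanced hypergraphs \cite{Ber}, and its inductive step follows his.

\begin{lemma}\label{lem:bicolor}
Let $A_1,\ldots,A_m$ be maximal cliques of $H$, not necessarily distinct, and put $E_v=\{j\mid v\in A_j\}$. If $m$ is even, then $[m]$ splits into two halves of equal size that both meet every $E_v$ with $|E_v|\ge2$.
\end{lemma}

\begin{proof}
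The case $m=2$ is trivial. Call a $2$-coloring of $[m]$ \emph{good} if no $E_v$ with $|E_v|\ge2$ is monochromatic. We first show that a good coloring exists for all $m\ge4$, even or odd.

Let $\Gamma$ be the graph on $[m]$ whose edges are the sets $E_v$ of size two. By Lemma \ref{lem:triangles}(i) its degrees are at most two. By Lemma \ref{lem:triangles}(ii) it has no triangle, as $m\ge4$.

Suppose that $1,2,\ldots,k$ is a cycle of $\Gamma$ with $k\ge5$. Then $H$ has a cycle $z_1,\ldots,z_k$ that meets each $A_i$, $i\le k$, in exactly $\{z_i,z_{i+1}\}$, with indices modulo $k$. The chordal graph induced on these vertices has a simplicial vertex, say $z_2$. So $z_1,z_3,z_4,\ldots,z_k$ is a cycle. In a chordal graph, each edge of a cycle forms a triangle with some vertex of that cycle. Let $z_1,z_3,z_j$ be such a triangle, with $4\le j\le k$. The cliques $A_1$ and $A_2$ meet it in $\{z_1\}$ and $\{z_3\}$. The clique $A_j$ if $j<k$, or $A_{k-1}$ if $j=k$, meets it in $\{z_j\}$. This contradicts Lemma \ref{lem:triangles}(i).

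So the components of $\Gamma$ are paths and $4$-cycles. If $m=4$, then $\Gamma$ lies in a $4$-cycle, whose bipartition is a good coloring. If $m>4$, renumber so that $m$ has degree at most one or lies on a $4$-cycle of $\Gamma$. By induction there is a good coloring for $A_1,\ldots,A_{m-1}$. The neighbors of $m$ in $\Gamma$ share a color, and giving $m$ the other color yields a good coloring.

Now let $m$ be even and fix a good coloring. Choose an edge-minimal graph $\Gamma'$ on $[m]$, with all edges between the two color classes, such that each $E_v$ with $|E_v|\ge2$ contains an edge. By minimality, each edge is the only edge inside some $E_v$. Three edges at one vertex would thus contradict Lemma \ref{lem:triangles}(i). So the components of $\Gamma'$ are paths and even cycles. An even number of them have odd order, so $\Gamma'$ has a proper $2$-coloring with classes of equal size. This is the desired splitting.
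\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Clearly (1) implies (2). If $G$ contains $T$ or $N^+$, let $\bfp\in P_2(G)$ equal $1$ on the three vertices of degree two in this subgraph, $\frac12$ on its other vertices, and $0$ elsewhere. Let $\bfa$ be the indicator vector of the subgraph, with the entry at the apex raised to $2$ in the case of $N^+$. Then $|\bfa|-\bfa\cdot\bfp$ equals $\frac32$ or $\frac52$. By (\ref{eq:weak}), (\ref{eq:member}) and Lemma \ref{lem:dict}, the monomial $\bfx^\bfa$ violates (2) for $s=2$ or $s=3$. So (2) implies (3).

Assume (3), and let $\bfp$ be a rational point of $P_r(G)$. As $G$ is perfect, $\bfp/r$ is a rational convex combination of indicator vectors of cliques of $H$. So for some $d$ there are maximal cliques $A_1,\ldots,A_{rd}$ of $H$ with $|E_v|\ge dp_v$ for all $v$. We use the standard pairwise exchange argument. Divide $[rd]$ into $d$ blocks of size $r$ so as to maximize the number of pairs $(v,B)$ in which the block $B$ meets $E_v$. If some $E_v$ met one block twice and missed another, then Lemma \ref{lem:bicolor}, applied to the union of these two blocks, would increase that number. So each $E_v$ meets $\min(d,|E_v|)\ge dp_v$ blocks.

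The union $X_B$ of the cliques in a block $B$ is $r$-colorable in $G$, and we have shown that $\bfp\le\frac1d\sum_B\one_{X_B}$. Subsets of $r$-colorable sets are $r$-colorable, so $\bfp$ is a convex combination of lattice points of $P_r(G)$. Theorem \ref{thm:main} gives (1).

Neither $T$ nor $N$ has a dominating vertex. Hence $G^+$ contains $T$ or $N^+$ exactly when $G$ contains $T$ or $N$, and the last assertion follows from Theorem \ref{thm:greene}.
\end{proof}

\subsection{Chordal Graphs}

Here no finite list suffices, by Proposition \ref{prop:sharp}. Nevertheless, every failure is caused by parity.

\begin{thm}\label{thm:chordal}
Let $G$ be chordal. Then $I(G)$ is $r$-differentially perfect if and only if $G$ has no induced parity obstruction of order $r$. In particular, $G$ is a Greene graph if and only if $G^+$ has no induced parity obstruction.
\end{thm}

The half-integrality step below adapts an argument of Conforti, Cornu\'ejols and Truemper \cite{CCT}, with simplicial vertices taking the place of deleted rows.

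\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:parity}, it suffices to prove the following. If $P_r(G)$ has a nonlattice vertex $\bfp$, while $P_r(G-v)$ is a lattice polytope for all $v$, then $G$ is a parity obstruction of order $r$.

By minimality, $\bfp$ has no zero coordinate. Let $U=\{i\mid p_i=1\}$ and $F=[n]\setminus U$. The graph $G$ is not complete, since a complete graph has lattice polytopes. By Dirac's theorem it has two nonadjacent simplicial vertices $u$ and $u'$. Let $K$ be the clique of neighbors of $u$. Then
$$P_r(G)=\{(\bfq,t)\mid \bfq\in P_r(G-u),\ 0\le t\le1,\ \bfq(K)+t\le r\}.$$
Let $\bfq$ be the restriction of $\bfp$ to $G-u$, and let $\Phi$ be the smallest face of $P_r(G-u)$ containing it. If $\Phi$ were a point, $\bfq$ and hence $\bfp$ would be integral. So $\Phi\times\rr$ has dimension at least two, and at most two further inequalities are tight at $\bfp$. As $\bfp$ is a vertex, both are tight, and $\Phi$ is an edge along which the sum over $K$ is not constant. Thus $p_u=1$, $\bfp(K)=r-1$, and $\Phi=[\one_A,\one_B]$, where $\bfz=\one_A-\one_B$ has support $F$ and $\bfz(K)\ne0$. The vertex $u'$ gives a vector $\bfz'$ in the same way.

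For some $\theta$, the point $\bfp$ equals $\theta$ on $A\setminus B$ and $1-\theta$ on $B\setminus A$. If $\theta\ne\frac12$, the values of $\bfp$ determine both $\bfz$ and $\bfz'$ up to sign, and $\bfz'=\pm\bfz$. But $K\cup\{u\}$ is a tight clique of $G-u'$ and $z'_u=0$, so $\bfz'(K)=0$. This contradiction shows that $\bfp=\frac12\one_F+\one_U$, which gives property (1) of a parity obstruction. The integers $|A\cap K|$ and $|B\cap K|$ are distinct, are at most $r$, and have sum $2r-2$. Hence $\bfz(K)=\pm2$.

Let $\mathcal T$ consist of the indicator vectors of the tight cliques of $G-u$ and the $\bfe_i$ with $i\in U\setminus\{u\}$. It spans the hyperplane $\bfz^\perp$ in $\rr^{[n]\setminus\{u\}}$. We claim that every integer vector $\bfa\in\bfz^\perp$ is an integer combination of $\mathcal T$. After adding a large multiple of the sum of $\mathcal T$, we may assume that $\bfa$ is a nonnegative real combination of $\mathcal T$. It is then nonnegative and maximized at $\bfq$. By Lemma \ref{lem:local} for $G-u$, it has a decomposition (\ref{eq:decomp}) with $\bfa\cdot\bfq=rk+|\bfd|$. This forces each $C_j$ to be tight and $\bfd$ to be supported in $U$, proving the claim.

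Fix $v\in F$. For one choice of sign, $\one_K\pm2\bfe_v$ lies in $\bfz^\perp$. Restricting to $F$, we get integers $n_C$, indexed by the tight cliques of $G-u$, with
$$\one_{K\cap F}\pm2\bfe_v \ = \ \sum_C n_C\one_{C\cap F}.$$
Take $K\cup\{u\}$ together with the cliques $C$ for which $n_C$ is odd. Reducing the equation modulo $2$ shows that they cover each vertex of $F$ an even number of times. Every tight clique meets $F$ in an even number of vertices. So adding the coordinates and reducing modulo $4$ gives the congruence in property (2).

The assertion about Greene graphs follows from Theorem \ref{thm:greene}.
\end{proof}

\section{Examples and Questions}

No value of $r\ge2$ can be left out of Theorem \ref{thm:intro}, even for chordal graphs.

\begin{prop}
For every finite set $R\subset\{2,3,\ldots\}$ there is a chordal graph whose edge ideal is $r$-differentially perfect exactly when $r\notin R$.
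\end{prop}

\begin{proof}
Disjoint unions of graphs correspond to products of polytopes, so we may assume that $R=\{q\}$. Start with a clique $F=\zz/(2q-1)$. For each $i\in F$, attach a new clique $U_i$ of size $q-1$, joined completely to $i$ and $i+1$. This chordal graph is a parity obstruction of order $q$, by means of the cliques $U_i\cup\{i,i+1\}$.

For $r>q$, the polytope is the cube cut by the single inequality $\bfp(F)\le r$, and is a lattice polytope. For $r<q$, a parity obstruction of order $r$ has no clique of size $2q-1$, so it omits a vertex of $F$. Once that vertex is deleted, the matrix of maximal cliques is an interval matrix with unit columns appended, and so is totally unimodular. Hence there is no such obstruction, and Theorem \ref{thm:chordal} applies.
\end{proof}

For a single $r\ge3$ and imperfect $G$, the classification problem contains that of all normally torsion free squarefree monomial ideals.

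\begin{prop}\label{prop:universal}
Let $J$ be a nonzero proper squarefree monomial ideal and let $r\ge3$. There are a graph $G$ and a squarefree monomial $m$ in new variables with $I(G)^{\{r\}}=mJ$ and $I(G)^{\{r+1\}}=0$. In particular, $I(G)$ is $r$-differentially perfect if and only if $J^{(s)}=J^s$ for all $s$.
\end{prop}

\begin{proof}
Let $F_1,\ldots,F_q\subseteq[l]$ be the facets of the Stanley--Reisner complex of $J$. Let $W$ be an odd cycle $w_1,\ldots,w_t$ with $t\ge q+2$. Add the independent set $[l]$, and join $i\in[l]$ to $w_j$ unless $j\le q$ and $i\in F_j$. This graph is $4$-colorable, and it becomes $3$-colorable when any vertex of $W$ is deleted.

Let $X\subseteq[l]$ be nonempty. In a $3$-coloring of $W\cup X$, all of $X$ has one color, being adjacent to $w_{t-1}$ and $w_t$. That color occurs at some $w_j$, so $X\subseteq F_j$. Conversely, if $X\subseteq F_j$, then $X\cup\{w_j\}$ is a color class of a $3$-coloring. Hence $I(G)^{\{3\}}=m_WJ$. For larger $r$, take the cone $r-3$ times. The last assertion holds because $(mJ)^{(s)}=m^sJ^{(s)}$ and $J_{r,s}=m^sJ^s$.
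\end{proof}

For instance, let $J=\langle x_1x_3x_5,\,x_1x_4x_6,\,x_2x_3x_6,\,x_2x_4x_5\rangle$. This is the edge ideal of the clutter $Q_6$, whose covering polyhedron is integral \cite{Sey}, so $\overline{J^s}=J^{(s)}$ for all $s$. But $x_1\cdots x_6\in J^{(2)}\setminus J^2$. Thus, for each $r\ge3$, condition (b) of Theorem \ref{thm:main} does not imply (a) for imperfect graphs.

Finally, Theorem \ref{thm:chordal} does not extend to all perfect graphs.

\begin{ex}
Let $G$ have vertices $z_i$ for $i\in\zz/8$ and $u_j$ for $j\in\zz/4$. Join all pairs of the $z_i$ except the four pairs $D_j=\{z_{2j},z_{2j+3}\}$, and join $u_j$ to $z_{2j},\ldots,z_{2j+3}$. The maximal cliques are the transversals of $D_0,\ldots,D_3$ and the sets $R_i=\{z_i,z_{i+1},z_{i+2},u_{\lfloor i/2\rfloor}\}$.

An induced cycle of length at least five would pass through some $u_j$, and hence through $D_j$. It could then contain no other $z_i$, which is impossible because the $u_j$ are independent. In the complement, the $u_j$ form a clique and the $z_i$ induce a matching, so there is no such cycle either. Thus $G$ is weakly chordal, and therefore perfect \cite{Hay}.

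The point with value $\frac23$ on the $z_i$ and $1$ on the $u_j$ lies in $P_3(G)$. A lattice point in a convex decomposition of it would contain exactly two of every three consecutive $z_i$. This is impossible on $\zz/8$, so $I(G)$ is not $3$-differentially perfect.

On the other hand, $G$ has no induced parity obstruction of order $3$. Let $\bfp\in P_3(G)$ be half-integral and put $\bfy=2(\one-\bfp)$, so that $\bfy(C)\ge2$ for each maximal clique. It suffices to split $\bfy$ into two nonnegative integer vectors whose supports meet all maximal cliques. For then $\bfp$ is bounded above by the average of two lattice points of $P_3(G)$, and Lemma \ref{lem:parity} excludes an obstruction.

The transversals force $\bfy=\one_{D_i}+\one_{D_j}+\bfd$ with $\bfd\ge0$. By rotation we may assume $i=0$ and $j\in\{0,1,2\}$. The pair $D_l$ meets all maximal cliques except $R_{2l+4}$ and $R_{2l+5}$, so we need only share out $\bfd$ to cover these.
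\begin{itemize}
\item If $j=0$, then $\bfd(R_4),\bfd(R_5)\ge2$, and $\bfd$ splits into two parts that each meet both cliques.
\item If $j=2$, the support of $\bfd$ meets $R_4,R_5,R_0,R_1$. We are done because $R_4\cup R_5$ is disjoint from $R_0\cup R_1$.
\item If $j=1$, the support meets $R_4,R_5,R_6,R_7$. If it meets both of the disjoint sets $R_4\cap R_5$ and $R_6\cap R_7$, we are done. Otherwise it contains $D_2$ or $D_3$, and the previous case applies up to rotation. \qed
\end{itemize}
\end{ex}

This graph does contain a parity obstruction of order $2$, with $F=\{z_0,z_2,z_4,z_5,z_7\}$ and $U=\{u_0,\ldots,u_3\}$. Also, Proposition \ref{prop:universal} says nothing about $r=2$. We have not settled the following.

\begin{ques}
\begin{enumerate}
\item If a perfect graph has no induced parity obstruction of any order, is its edge ideal differentially perfect?
\item Are conditions (a) and (b) of Theorem \ref{thm:main} equivalent for $r=2$ and arbitrary graphs?
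\end{enumerate}
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ber} C.~Berge, Balanced matrices, \emph{Math. Programming} {\bf 2} (1972), 19--31.

\bibitem{Cam} K.~Cameron, A min-max relation for the partial $q$-colourings of a graph. Part II: Box perfection, \emph{Discrete Math.} {\bf 74} (1989), 15--27.

\bibitem{Camion} P.~Camion, Characterization of totally unimodular matrices, \emph{Proc. Amer. Math. Soc.} {\bf 16} (1965), 1068--1073.

\bibitem{CG} P.~Chervet and R.~Grappe, A weak box-perfect graph theorem, \emph{J. Combin. Theory Ser. B} {\bf 169} (2024), 367--372.

\bibitem{CCT} M.~Conforti, G.~Cornu\'ejols and K.~Truemper, From totally unimodular to balanced $0,\pm1$ matrices: a family of integer polytopes, \emph{Math. Oper. Res.} {\bf 19} (1994), 21--23.

\bibitem{DZZ} G.~Ding, W.~Zang and Q.~Zhao, On box-perfect graphs, \emph{J. Combin. Theory Ser. B} {\bf 128} (2018), 17--46.

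\bibitem{Fro} R.~Fr\"oberg, On Stanley--Reisner rings, in \emph{Topics in Algebra}, Banach Center Publ. {\bf 26}, Part 2 (1990), 57--70.

\bibitem{Gre} C.~Greene, Some partitions associated with a partially ordered set, \emph{J. Combin. Theory Ser. A} {\bf 20} (1976), 69--79.

\bibitem{GK} C.~Greene and D.~Kleitman, The structure of Sperner $k$-families, \emph{J. Combin. Theory Ser. A} {\bf 20} (1976), 41--68.

\bibitem{Hay} R.~Hayward, Weakly triangulated graphs, \emph{J. Combin. Theory Ser. B} {\bf 39} (1985), 200--208.

\bibitem{LB} C.~Lekkerkerker and J.~Boland, Representation of a finite graph by a set of intervals on the real line, \emph{Fund. Math.} {\bf 51} (1962), 45--64.

\bibitem{MOV} J.~Mart\'{\i}nez-Bernal, E.~O'Shea and R.~Villarreal, Ehrhart clutters: regularity and max-flow min-cut, arXiv:0902.1354.

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

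\bibitem{Sey} P.~Seymour, The matroids with the max-flow min-cut property, \emph{J. Combin. Theory Ser. B} {\bf 23} (1977), 189--222.

\bibitem{SS} B.~Sturmfels and S.~Sullivant, Combinatorial secant varieties, \emph{Pure Appl. Math. Q.} {\bf 2} (2006), 867--891.

\bibitem{Sul} S.~Sullivant, Combinatorial symbolic powers, \emph{J. Algebra} {\bf 319} (2008), 115--142; arXiv:math/0608542.

\bibitem{Vil} R.~Villarreal, Rees algebras and polyhedral cones of ideals of vertex covers of perfect graphs, \emph{J. Algebraic Combin.} {\bf 27} (2008), 293--305.

\end{thebibliography}

\end{document}
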